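\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\scop}{\mathsf{sCop}}
\DeclareMathOperator{\hull}{\mathsf{hull}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Gap theorems for the strong cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong cop number is a quasi-isometry invariant of connected graphs which equals one exactly for hyperbolic graphs. We prove that a graph satisfying a polynomial isoperimetric inequality is either hyperbolic or has infinite strong cop number. In particular this dichotomy, previously known for $\mathrm{CAT}(0)$ groups, holds for every finitely presented group with polynomial Dehn function. For graphs the hypothesis is optimal: below any superpolynomial isoperimetric bound there is a planar graph of bounded degree with strong cop number two or three. We also prove that a finitely generated group has infinite strong cop number if it contains a Baumslag--Solitar subgroup, however distorted, or if it has linear divergence. The case of arbitrary finitely presented groups is not settled here.
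\end{abstract}

\maketitle

\section{Introduction}

Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche \cite{LMR} used a variant of the cops and robber game to attach two quasi-isometry invariants to a connected graph, its weak and its strong cop number. They realized every positive integer by a graph, and asked whether a group or a vertex transitive graph can have a cop number other than $1$ and $\infty$. For the weak cop number the answer is no. This was proved by Esperet, Gahlawat and Giocanti \cite{EGG} for finitely presented groups, and by Lehner \cite{Lehner} for all locally finite vertex transitive graphs.

This article is about the strong cop number, where the robber has to commit to a speed before the reach of the cops is chosen. He therefore needs escape routes at arbitrarily large scales, with lengths proportional to the scale. The arguments for the weak game give no such control on lengths. We obtain it from three sources: isoperimetry, commutation and divergence.

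All graphs are connected and simple. The path metric is written $\dist$, and $B(z,r)$ is the closed ball of radius $r$ about $z$.

\subsection*{Description of the game}
There are $n$ cops with speed $\sigma$ and reach $\rho$, and a robber with speed $\psi$. The cops pick their starting vertices and then the robber picks his. In each \emph{stage}, every cop travels a distance at most $\sigma$, after which the robber follows a path of length at most $\psi$. He is captured as soon as he is within distance $\rho$ of a cop, even in the middle of a move. The cops \emph{protect} a ball if they capture the robber or if he ends only finitely many stages in it.

\subsection*{Definition of the strong cop number}
The number $\scop(\Gamma)$ is the least $n$ with the following property: there is $\sigma$ such that for every $\psi$ there is $\rho$ for which $n$ cops can protect any given ball of $\Gamma$. If no $n$ has this property, then $\scop(\Gamma)=\infty$. This number is invariant under quasi-isometry \cite{LMR}, so it is defined for finitely generated groups. Hyperbolic graphs satisfy $\scop=1$ \cite{LMR}. The converse was proved by Appenzeller and Klinge \cite{AK} and, independently, in \cite{EGG}.

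\subsection*{Isoperimetric inequalities}
A graph $\Gamma$ has \emph{isoperimetric function} $f$ if there is $\ell$ such that, once $2$-cells are attached along all closed walks of length at most $\ell$, each closed walk of length $m$ bounds a van Kampen diagram with at most $f(m)$ faces. For a finitely presented group one may take $f$ to be the Dehn function.

\begin{thmx}[Theorem~\ref{thm:poly}]\label{A}
If $\Gamma$ has a polynomial isoperimetric function and is not hyperbolic, then $\scop(\Gamma)=\infty$.
\end{thmx}

Hence a finitely presented group is hyperbolic if and only if it has polynomial Dehn function and finite strong cop number. One may compare Gromov's theorem that a subquadratic Dehn function is linear. When finitely many cops suffice, the gap above the linear functions contains all polynomials.

The closest earlier result is the dichotomy for $\mathrm{CAT}(0)$ groups in \cite{AK}. Those groups have at most quadratic Dehn function, and contain a flat plane in their model space unless they are hyperbolic. Theorem~\ref{A} uses no flats, no curvature condition, no group action and no bound on degrees. For graphs, its hypothesis cannot be weakened.

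\begin{thmx}[Theorem~\ref{thm:sharp}]\label{B}
Let $f\colon\ZZ_{>0}\to\ZZ_{>0}$ satisfy $\log f(m)/\log m\to\infty$. There is a planar graph $\Gamma$ of maximum degree four, with an isoperimetric function in $O(f)$, such that $2\le\scop(\Gamma)\le3$.
\end{thmx}

\subsection*{Baumslag--Solitar subgroups}
For nonzero integers $p,q$, let $BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle$. Thus $BS(1,1)=\ZZ^2$. These groups are the classical algebraic obstructions to hyperbolicity, and they turn out to obstruct finiteness of the strong cop number too.

\begin{thmx}[Theorem~\ref{thm:BS}]\label{C}
If a finitely generated group $G$ contains some $BS(p,q)$, then $\scop(G)=\infty$.
\end{thmx}

It was known that $\ZZ^2$ \cite{AK,EGG} and the groups $BS(1,q)$ \cite{AK} have infinite strong cop number, and that the invariant is monotone under quasi-isometric embeddings \cite{EGG}. This covers undistorted copies of those groups. Distorted copies need an algebraic argument, since $\ZZ^2$ embeds coarsely in a hyperbolic graph of bounded degree, as a horosphere.

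\subsection*{Divergence}
A graph has \emph{linear divergence} if there is $\lambda\ge10$ such that, for every integer $u\ge\lambda$ and every vertex $z$, any two vertices at distance $3u$ from $z$ are joined by a path of length at most $\lambda u$ that misses $B(z,u)$. By \cite[Proposition~1.1]{DMS}, this holds for a finitely generated group when none of its asymptotic cones has a cut point.

\begin{thmx}[Theorem~\ref{thm:div}]\label{D}
An unbounded graph with linear divergence has infinite strong cop number.
\end{thmx}

\subsection*{Consequences for groups}

\begin{corx}
A finitely generated group in any of the following classes is hyperbolic or has infinite strong cop number:
\begin{enumerate}
\item automatic groups and semihyperbolic groups;
\item finitely presented kernels of homomorphisms from hyperbolic groups to $\ZZ$;
\item ascending HNN extensions of free groups of finite rank;
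\item groups satisfying a nontrivial law, such as solvable groups and groups of finite exponent.
\end{enumerate}
\end{corx}

Indeed, the Dehn function is at most quadratic in (1) \cite{ECH,BH} and polynomially bounded in (2) \cite{GS}. A group in (3) is hyperbolic unless it has a Baumslag--Solitar subgroup \cite{Mut}. A group in (4) is virtually cyclic or has no cut points in its asymptotic cones \cite{DS}.

Class (2) includes the non-hyperbolic subgroups of hyperbolic groups found in \cite{Brady,IMM}, which have no Baumslag--Solitar subgroups. A recent preprint \cite{OAI} announces that one-relator groups without Baumslag--Solitar subgroups are hyperbolic. Granting that result, Theorem~\ref{C} adds all one-relator groups to the list.

We do not answer the following case of the question in \cite{LMR}.

\begin{quex}
Is there a finitely presented group $G$ with $1<\scop(G)<\infty$?
\end{quex}

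By the theorems above, the Dehn function of such a group has no polynomial bound, the group has no Baumslag--Solitar subgroup, and one of its asymptotic cones has a cut point. By Theorem~\ref{B}, a negative answer would have to use more than coarse simple connectivity and bounded degree.

\section{Brambles and the strong cop number}

All our lower bounds go through a metric version of the brambles of Seymour and Thomas \cite{ST}.

\begin{definition}
Let $n,r,\Lambda$ be positive integers. An \emph{$(n,r,\Lambda)$-bramble} in $\Gamma$ is a family of connected subgraphs such that:
\begin{enumerate}
\item each member has diameter at most $\Lambda r$ in its own path metric;
\item any two members share a vertex;
\item for any $n$ vertices of $\Gamma$, some member is at distance more than $3r$ from all of them.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bramble}
Fix $n$ and $\Lambda$. If $\Gamma$ has $(n,r,\Lambda)$-brambles for arbitrarily large $r$, then $\scop(\Gamma)>n$.
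\end{lemma}

\begin{proof}
Given $\sigma$, the robber takes $\psi=2\Lambda\sigma$. Given $\rho$, he fixes a bramble with $r\ge\max\{\rho,\sigma\}$. The union of its members lies in a ball, and we show that he can stay in this union forever.

As with the meta-stages of \cite{AK}, group the stages into \emph{rounds} of $\lfloor r/\sigma\rfloor$ stages. In one round a cop travels at most $r$, while the robber can travel $\Lambda r$. Let $B_j$ be a member at distance more than $3r$ from the positions of the cops at the end of round $j$, where $B_0$ refers to their initial positions. Then $B_j$ stays at distance more than $r$ from the cops throughout rounds $j+1$ and $j+2$.

The robber starts in $B_0$ and waits during round $1$. For $j\ge0$, he spends round $j+2$ walking inside $B_j$ to a vertex of $B_j\cap B_{j+1}$. He is never captured.
\end{proof}

\section{Polynomial isoperimetry and the strong cop number}

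\begin{theorem}\label{thm:poly}
A non-hyperbolic graph with a polynomial isoperimetric function has infinite strong cop number.
\end{theorem}

The idea is as follows. A filling of a fat loop contains routes that no bounded set of cops can block, but these routes may be very long. We show that either the routes can be shortened to form a bramble, or the filling contains many disjoint fat pieces at a smaller scale. If the second alternative holds at all large scales, then the area is too large.

\subsection{Annuli}
Let $D$ be a finite simply connected simplicial complex with vertex set $V$. Let $\varphi\colon V\to V(\Gamma)$ be \emph{$\ell$-Lipschitz}, meaning that adjacent vertices have images at distance at most $\ell$. Paths, connected sets and components refer to the $1$-skeleton of $D$, and a single vertex counts as a path. The \emph{diameter} of a subset of $V$ always means the diameter of its image in $\Gamma$. A set $F\subseteq V$ \emph{separates} $K$ from $O$ if it meets every path from $K$ to $O$. We allow $F$ to meet $K$ and $O$.

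\begin{definition}
A \emph{$t$-annulus} in $(D,\varphi)$ is a pair $(K,O)$ of nonempty connected subsets of $V$ such that
\begin{enumerate}
\item[(A1)] every path from $K$ to $O$ has diameter more than $t$;
\item[(A2)] no connected set of diameter at most $t$ separates $K$ from $O$.
\end{enumerate}
Its \emph{interior} is $V\setminus O$.
\end{definition}

The interior contains $K$, so it is nonempty. A $t$-annulus is also a $t'$-annulus for $0\le t'\le t$. Theorem~\ref{thm:poly} will follow from the next statement, which is used again in Section~\ref{sec:BS}.

\begin{theorem}\label{thm:annuli}
Fix positive integers $\ell$ and $d$. Suppose that for arbitrarily large $t$ there is a pair $(D,\varphi)$ as above that contains a $t$-annulus and satisfies $|V|\le t^d$. Then $\scop(\Gamma)=\infty$.
\end{theorem}

Simple connectivity is used only through the following classical fact, a form of the Phragm\'en--Brouwer property. Compare \cite{Timar}.

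\begin{lemma}\label{lem:sep}
If $F$ separates two nonempty connected sets $K$ and $O$, then so does some component of $F$.
\end{lemma}

\begin{proof}
Cone off the subgraphs induced by $K$ and $O$ to new vertices $a$ and $b$. The resulting complex $D'$ is simply connected, and $F$ meets every path from $a$ to $b$. Let $S\subseteq F$ be minimal with this property. It suffices to show that $S$ is connected.

Suppose that $S=S_1\sqcup S_2$, with both parts nonempty and no edge between them. Let $U$ be the component of $a$ in $D'-S$. A triangle containing an edge from $U$ to $S_1$ has its third vertex in $U\cup S_1$, so it contains exactly two such edges. These edges therefore form a cocycle modulo $2$.

By minimality, for $i=1,2$ there is a simple path from $a$ to $b$ that meets $S$ in a single vertex, which lies in $S_i$. It is in $U$ before that vertex and outside $U$ afterwards. So the first path uses one edge of the cocycle and the second uses none. The cocycle is nonzero on a closed walk, contrary to simple connectivity.
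\end{proof}

\subsection{A bramble or many smaller annuli}

\begin{proposition}\label{prop:key}
Assume $\ell=1$. Let $n,N,r$ be positive integers, and let $(K,O)$ be a $t$-annulus with $t\ge60nr$. Then at least one of the following holds:
\begin{enumerate}
\item $\Gamma$ has an $(n,r,23N)$-bramble;
\item there are $N$ $r$-annuli in $(D,\varphi)$ whose interiors are pairwise disjoint and contained in $V\setminus O$.
\end{enumerate}
\end{proposition}

The proof uses two lemmas, for which we keep the hypotheses of the proposition. Let $O^+$ be the union of all connected sets of diameter at most $5r$ that meet $O$. It is connected and contains $O$, and by (A1) it misses $K$.

\begin{lemma}\label{lem:routes}
To each $n$-tuple $\mathbf c$ of vertices of $\Gamma$ one can assign a connected set $R_{\mathbf c}\subseteq V\setminus O^+$ so that:
\begin{enumerate}
\item $\varphi(R_{\mathbf c})$ is at distance more than $26r$ from every entry of $\mathbf c$;
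\item $R_{\mathbf c}$ separates $K$ from $O$;
\item any two of these sets intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the preimage of the union of the balls of radius $26r$ about the entries of $\mathbf c$. Each component of $F$ has diameter at most $n(52r+1)\le53nr$.

Put $Z=V\setminus(F\cup O^+)$. Consider a path from $K$ to $O^+$, stopped at its first vertex in $O^+$. If it missed $Z$, then all its other vertices would lie in $F$. It would then extend to a path from $K$ to $O$ of diameter at most $53nr+1+5r\le t$, contrary to (A1). So $Z$ separates $K$ from $O^+$. By Lemma~\ref{lem:sep}, some component $R_{\mathbf c}$ of $Z$ does too. This gives (1) and (2).

By (A2) and Lemma~\ref{lem:sep}, some path from $K$ to $O$ misses $F$. Let $P$ be its part before its first vertex in $O^+$. Then $P$ meets $R_{\mathbf c'}$ for every $\mathbf c'$, since $R_{\mathbf c'}$ separates $K$ from $O^+$ and misses $O^+$. In particular $P$ meets $R_{\mathbf c}$. As $P\subseteq Z$, we have $P\subseteq R_{\mathbf c}$, and (3) follows.
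\end{proof}

For $S\subseteq V$, let $\hull(S)$ be the set of vertices that $S$ separates from $O$. It contains $S$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(H1)] If $S'\subseteq\hull(S)$, then $\hull(S')\subseteq\hull(S)$.
\item[(H2)] An edge leaving $\hull(S)$ starts in $S$. So a connected set that misses $S$ is contained in $\hull(S)$ or disjoint from it.
\item[(H3)] If $S\cap O=\emptyset$, then $V\setminus\hull(S)$ is the component of $D-S$ containing $O$.
\end{enumerate}

Call a set \emph{small} if it is nonempty, connected and of diameter at most $r$. A small set is \emph{extreme} if its hull is maximal, under inclusion, among the hulls of small sets. For an extreme set $C$, let $C'$ consist of $C$ and its neighbours, and let $S(C)$ be the union of the small sets that meet $C'$. Then $S(C)$ is connected, contains $C'$, and has diameter at most $3r+2\le5r$.

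A \emph{cell} is a maximal member of the family $\{\hull(S(C)):C\text{ extreme}\}$. Every vertex lies in a cell, because singletons are small. For each cell, fix one set $S(C)$ of which it is the hull, and call it the \emph{rim} of the cell. A cell is \emph{inner} if its rim misses $O$. Two sets \emph{touch} if they intersect or are joined by an edge.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item If two cells touch, then their rims touch.
\item Every inner cell is the interior of an $r$-annulus and misses $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X_1,X_2$ be cells whose rims $S_1,S_2$ do not touch. The cells are distinct and maximal, so (H1) excludes $S_2\subseteq X_1$. By (H2), $S_2\cap X_1=\emptyset$. Symmetrically, $S_1\cap X_2=\emptyset$.

Suppose that $v\in X_1\cap X_2$. Follow a path from $v$ to $O$ until it first meets $S_1\cup S_2$, say in $S_1$. By (H2) this part of the path stays in $X_2$, so $S_1$ meets $X_2$, a contradiction. Thus the cells are disjoint. By (H2), an edge between them would join $S_1$ to $S_2$, so there is none.

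(2) Let $S(C)$ be the rim of an inner cell $X$, and put $O'=V\setminus X$. By (H3), $O'$ is connected and contains $O$. We check that $(C',O')$ is an $r$-annulus. A path of diameter at most $r$ starting in $C'$ lies in $S(C)\subseteq X$, which gives (A1).

Suppose that a small set $C_1$ separates $C'$ from $O'$. Then $C'\subseteq\hull(C_1)$, and so $\hull(C)\subseteq\hull(C_1)$. Since $C$ is extreme, the two hulls are equal, and $C'\subseteq\hull(C)$. But on a path from $C$ to $O$, the vertex following the last vertex of $C$ belongs to $C'\setminus\hull(C)$. This contradiction gives (A2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose a maximal family of inner cells no two of whose rims touch. If it has at least $N$ members, then Lemma~\ref{lem:cells} gives conclusion (2).

Assume that it has fewer. Pick one vertex in each of its rims, and let $Y\subseteq V(\Gamma)$ be the set of their images, so $|Y|<N$. The rim of any inner cell $X$ touches a rim from the family. Hence there is $y(X)\in Y$ within distance $10r+1\le11r$ of the image of every vertex of the rim of $X$.

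Fix a tuple $\mathbf c$, and let $X$ be a cell that meets $R_{\mathbf c}$. If $R_{\mathbf c}\subseteq X$, then the rim of $X$ would separate $K$ from $O$, contrary to (A2). So by (H2) the rim meets $R_{\mathbf c}$. It follows that the rim misses $O$, for otherwise it would lie in $O^+$. Thus $X$ is inner, and $y(X)$ is within $11r$ of $\varphi(R_{\mathbf c})$.

Let $Y_{\mathbf c}$ be the set of points $y(X)$ for these cells. Let $B_{\mathbf c}$ be the subgraph of $\Gamma$ formed by $Y_{\mathbf c}$ and one geodesic between each two of its points that are at distance at most $23r$. We verify that these subgraphs form a bramble.

If two inner cells $X,X'$ touch, then $\dist(y(X),y(X'))\le 22r+1\le 23r$ by Lemma~\ref{lem:cells}. Since $R_{\mathbf c}$ is connected and covered by cells, $B_{\mathbf c}$ is connected. Its diameter in its own path metric is at most $23Nr$. A cell containing a vertex of $R_{\mathbf c}\cap R_{\mathbf c'}$ gives a common vertex of $B_{\mathbf c}$ and $B_{\mathbf c'}$. Finally, each vertex of $B_{\mathbf c}$ is within $12r+11r$ of $\varphi(R_{\mathbf c})$, so it is at distance more than $3r$ from every entry of $\mathbf c$.
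\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annuli}]
Join all pairs of vertices of $\Gamma$ at distance at most $\ell$. This is a quasi-isometry, and it turns $t$-annuli into $\lfloor t/\ell\rfloor$-annuli. After increasing $d$, we may therefore assume $\ell=1$.

Fix $n$, and set $M=60n$ and $N=M^{d+1}$. Suppose that for some $r_0$ there is no $(n,r,23N)$-bramble with $r\ge r_0$. By Proposition~\ref{prop:key} and induction on $j$, the interior of every $(M^jr_0)$-annulus has at least $N^j$ vertices. So for $t\ge r_0$, a complex containing a $t$-annulus has at least $(t/Mr_0)^{d+1}$ vertices. This exceeds $t^d$ when $t$ is large, contrary to the hypothesis.

Hence such brambles exist for arbitrarily large $r$, and $\scop(\Gamma)>n$ by Lemma~\ref{lem:bramble}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
The next lemma is known; see \cite{Bonk} and \cite[Section~7]{MM}. We include the short argument.

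\begin{lemma}\label{lem:detour}
Suppose that $\Gamma$ is not hyperbolic. For arbitrarily large $s$ there are a geodesic $\alpha$ of length at most $4s$, a vertex $m$ of $\alpha$, and a path $\beta$ of length at most $20s$ with the same ends as $\alpha$, such that $\dist(m,\beta)\ge s$.
\end{lemma}

\begin{proof}
Call a path \emph{tame} if each of its subpaths has length at most three times the distance between the ends of that subpath. Let $P$ be tame, and let $\gamma$ be a geodesic with the same ends. Let $s$ be the largest distance from a vertex of $\gamma$ to $P$, attained at $m$.

Let $\alpha$ be the part of $\gamma$ within distance $2s$ of $m$. Join each end of $\alpha$ to a nearest vertex of $P$ by a geodesic. These two geodesics have length at most $s$ and stay at distance at least $s$ from $m$. Together with a subpath of $P$ of length at most $18s$, they form $\beta$.

It remains to see that $s$ is unbounded as $P$ and $\gamma$ vary. Suppose that always $s\le s_0$. Choose a vertex of $P$ within $s_0$ of each vertex of $\gamma$, sending ends to ends. Consecutive choices bound subpaths of length at most $6s_0+3$, and these subpaths cover $P$. So $P$ lies within $7s_0+3$ of $\gamma$.

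In a geodesic triangle with vertices $x,y,z$, let $w$ be a vertex of $[y,z]$ nearest to $x$. For $p\in[x,w]$ and $q\in[y,z]$ we have $\dist(p,w)\le\dist(p,q)$ and $\dist(w,q)\le2\dist(p,q)$. Hence $[x,w]\cup[w,y]$ and $[x,w]\cup[w,z]$ are tame. Thus $[x,y]$ is within $s_0$ of $[x,w]\cup[w,y]$, and $[x,w]$ is within $7s_0+3$ of $[x,z]$. So triangles are uniformly slim, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\alpha,\beta,m$ as in Lemma~\ref{lem:detour}, and put $u=\lfloor s/3\rfloor$. Cut the closed walk $\alpha\cup\beta$ into four arcs: the part of $\alpha$ within $u$ of $m$, the path $\beta$, and the two remaining parts of $\alpha$. Opposite arcs are at distance at least $2u$.

Fill this walk by a van Kampen diagram whose number of faces is polynomial in $s$. Its second barycentric subdivision $D$ is a contractible simplicial complex whose number of vertices is polynomial in $s$. Send each vertex of $D$ to the image of a vertex of the smallest closed cell of the diagram containing it. This map is $\ell$-Lipschitz.

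Let $K$ and $O$ be the vertex sets in $D$ of the first two arcs. A path from $K$ to $O$ has diameter at least $2u$. A set separating $K$ from $O$ meets both of the other arcs, so it also has diameter at least $2u$. Thus $(K,O)$ is a $(2u-1)$-annulus, and Theorem~\ref{thm:annuli} applies.
\end{proof}

\section{The polynomial bound is optimal for graphs}

\begin{theorem}\label{thm:sharp}
If $f\colon\ZZ_{>0}\to\ZZ_{>0}$ satisfies $\log f(m)/\log m\to\infty$, then some planar graph $\Gamma$ of maximum degree four has an isoperimetric function in $O(f)$ and satisfies $2\le\scop(\Gamma)\le3$.
\end{theorem}

\subsection{The construction}
Choose positive integers $c_1\le c_2\le\cdots$ tending to infinity so slowly that
\begin{equation}\label{eq:slow}
m^{3+2c_j}\le f(m)\qquad\text{for all large $m$, where } j=\lfloor\log_2m\rfloor+1 .
\end{equation}
Put $C_k=c_1+\dots+c_k$. Let $w_0$ be the empty word, and define
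\[ w_k=\mathsf U^{c_k}\,w_{k-1}\,w_{k-1}\,\mathsf D^{c_k}. \]
The length of $w_k$ is at least $2^k$ for $k\ge1$. Read $w_1w_2w_3\cdots$ as a function $h\colon\ZZ_{\ge0}\to\ZZ_{\ge0}$ with $h(0)=0$, which rises by one at each $\mathsf U$ and falls by one at each $\mathsf D$.

An interval occupied by a copy of $w_k$ in this recursive description is a \emph{$k$-block}. It consists of an ascending ramp, two $(k-1)$-blocks and a descending ramp. On a $k$-block, $h$ attains its minimum at the two ends, and its maximum exceeds that minimum by $C_k$.

The vertices of $\Gamma$ are the pairs $(t,x)$ with $t\in\ZZ_{\ge0}$ and $x\in[0,1]\cap2^{-h(t)}\ZZ$. Those with a given $t$ are joined in order, forming a path $L_t$ which we call the \emph{line} of \emph{height} $h(t)$. We also join $(t,x)$ to $(t+1,x)$ whenever both are vertices. The graph $\Gamma$ has maximum degree four and divides the strip $[0,\infty)\times[0,1]$ into pentagons.

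\begin{lemma}\label{lem:area}
The graph $\Gamma$ is not hyperbolic, and it has an isoperimetric function in $O(f)$.
\end{lemma}

\begin{proof}
Consider the $k$-block whose ends have height $0$. Over this block, the paths $x=0$ and $x=1$ are geodesics, and their ends are joined by single edges. Take $t$ in the block with $h(t)=C_k$. A path from $(t,0)$ of length less than $C_k/2$ stays above height $C_k/2$, so it changes $x$ by less than $1$. Thus geodesic quadrilaterals are not uniformly slim.

For the area bound, we first show that if $a\le t\le b$ and $b-a<2^j$, then
\begin{equation}\label{eq:peak}
h(t)\le\max\{h(a),h(b)\}+C_j .
\end{equation}
This is clear if $h(t)\le C_j$. If $t$ lies in a $j$-block, then so does $a$ or $b$, and \eqref{eq:peak} follows. Otherwise $t$ lies on a ramp of a $k$-block with $k>j$. In the uphill direction $h$ then stays at least $h(t)$ for $2^j$ steps, and \eqref{eq:peak} follows again.

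Let $Z$ be a simple cycle of length at most $m$, and let $j$ be as in \eqref{eq:slow}. Consider a face inside $Z$ that lies between $L_t$ and $L_{t+1}$. Its $x$-range is a dyadic interval $J$ of length at least $2^{-h(t)}$. For irrational $x\in J$, the ray $[0,\infty)\times\{x\}$ crosses $Z$ on both sides of the face, at edges of lines $L_a$ and $L_b$ with $a\le t<b$ and $b-a\le m$. By \eqref{eq:peak}, one of these edges, say $e$, has an $x$-range of length at most $2^{C_j}|J|$. This range is a dyadic interval overlapping $J$.

Given $e$ and $t$, there are at most $2^{C_j}$ such faces. So $Z$ encloses at most $m^22^{C_j}$ faces. A closed walk of length $m\ge2$ splits into backtracks and at most $m$ simple cycles. Its area is therefore at most $m^32^{C_j}\le m^3(2m)^{c_j}\le m^{3+2c_j}$.
\end{proof}

\subsection{Guarding lines}
The cops take speed $1$. Given $\psi$, choose $c\ge1$ with $2^c\ge\psi$, and $k_0\ge1$ with $c_{k_0}\ge c$. Set
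\[ p=|w_{k_0}|+2c,\qquad q=p+\psi,\qquad \kappa=2^c\psi+1,\qquad \rho=2q+q2^q+\kappa . \]
Suppose that the cops have just moved and the robber is at $(t,x)$. A cop at $(s,x')$ \emph{guards} $L_s$ if $|x-x'|\le\kappa2^{-h(s)}$.

If a cop guards $L_s$ and $|t-s|\le q$, then the robber is captured. Indeed, one can pass from a line to the next after moving along at most one of its edges. So a path of length at most $2q$ joins $(t,x)$ to $L_s$ and changes $x$ by at most $q2^q2^{-h(s)}$. Its end is within $q2^q+\kappa$ of the cop.

Say that an interval $[a,b]$ is \emph{held} if two cops guard $L_a$ and $L_b$, the robber is between these lines, and
\[ h(t)\ge\max\{h(a),h(b)\}+c\qquad\text{for all }t\in[a+p,b-p]. \]
The two cops can keep a held interval held until the robber is captured. To see this, note that an uncaptured robber makes his next move within $[a+p,b-p]$. So $x$ changes by at most the width of one edge of $L_a$ or $L_b$, and each cop restores his guard in one step.

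\begin{lemma}\label{lem:split}
Suppose that $[a,b]$ is held and $a<s<b$. Assume that $h(s)\le c+\min_{[a,b]}h$, and that $h(t)\ge h(s)+c$ whenever $t\in[a+p,b-p]$ and $|t-s|\ge p$. Then, using a third cop, the cops can in finite time capture the robber or hold one of $[a,s]$ and $[s,b]$.
\end{lemma}

\begin{proof}
The third cop goes to $(s,0)$ and then walks along $L_s$ towards $(s,1)$. Let $x'$ be his second coordinate. Measured after the cops' moves, $x-x'$ changes by at most $\kappa2^{-h(s)}$ per stage. It is nonnegative at the start of the walk and nonpositive at the end. So at some stage the third cop guards $L_s$. If the robber is not captured then, he lies on one side of $L_s$. The hypothesis on $s$ shows that the interval on that side is held.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
By Lemma~\ref{lem:area} and \cite{AK,EGG}, it remains to show that three cops suffice.

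We claim that if two cops guard the ends of a $k$-block containing the robber, then three cops can capture him. For $k\le k_0$ he is already captured, since the block has length at most $p$. Let $k>k_0$. The block is held, because $c_k\ge c$.

Suppose that an interval $[a,b]$ spelling $\mathsf U^iw_{k-1}w_{k-1}\mathsf D^i$ is held, with $i>c$. On $[a+p,b-p]$ we have $h\ge h(a)+c+1$. Applying Lemma~\ref{lem:split} with $s=a+1$ and then with $s=b-1$, the cops capture the robber or hold $[a+1,b-1]$. So we may assume $i=c$.

Now let $s$ be the midpoint of $[a,b]$, so that $h(s)=h(a)+c$. A point $t\in[a+p,b-p]$ with $|t-s|\ge p$ lies in one of the two $(k-1)$-blocks, at distance at least $c$ from its ends. As $c_{k-1}\ge c$, we get $h(t)\ge h(s)+c$. Lemma~\ref{lem:split} applies, and by symmetry we may assume that $[a,s]$ becomes held. One more application, at the point $a+c$, captures the robber or leaves the $(k-1)$-block $[a+c,s]$ held. The claim follows by induction.

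A line of height $0$ is a single edge. A cop standing on it always guards it, and the robber cannot cross it. The cops start on $L_0$. One cop stays on the current line of height $0$ while another walks to the next one. If the robber is then between them, he is captured by the claim. Otherwise the cops repeat the procedure from the new line. If the robber is never captured, his first coordinate tends to infinity. So every ball is protected. \qed

\section{Groups with Baumslag--Solitar subgroups}\label{sec:BS}

\begin{theorem}\label{thm:BS}
A finitely generated group that contains a Baumslag--Solitar group has infinite strong cop number.
\end{theorem}

Let $G$ act on the left on a locally finite Cayley graph $\Gamma$, and let $A\le G$ be an abelian subgroup. For $y\in G$ put
\[ A_y(r)=\{a\in A:\dist(y,ay)\le r\},\qquad \nu_A(r)=\max_{y\in G}|A_y(r)| . \]
The maximum exists because $y^{-1}A_y(r)y\subseteq B(1,r)$. Taking the maximum over all $y$ is what lets us control geodesics that travel far from $A$.

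When $\nu_A$ grows quickly, we find a bramble in a random hypercube. When it grows slowly, Theorem~\ref{thm:annuli} applies.

\begin{proposition}\label{prop:cube}
If $\nu_A(r)$ is not $O(r^5)$, then $\scop(G)=\infty$.
\end{proposition}

\begin{proof}
Fix $n$. Choose $k\ge1$ with $18nk<2^k$, and set $m=3k$ and $M=4^k$. There are arbitrarily large integers $r$ with
\[ \nu_A(12Mr)\ge M^5\nu_A(12r), \]
for otherwise iteration and monotonicity would give $\nu_A(r)=O(r^5)$. Fix such an $r$, and a vertex $x$ with $|A_x(12Mr)|=\nu_A(12Mr)$.

For each $s\in A_x(12Mr)$ fix a geodesic $\gamma_s$ from $x$ to $sx$. Mark at most $3M$ of its vertices so that each of its vertices is within $3r$ of a marked one. Choose $s_1,\dots,s_m$ independently and uniformly in $A_x(12Mr)$, and put $g_I=\prod_{i\in I}s_i$ for $I\subseteq\{1,\dots,m\}$. With positive probability,
\begin{equation}\label{eq:generic}
\dist(g_Iy,g_Jy)>12r
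\end{equation}
for every $i$, every marked vertex $y$ of $\gamma_{s_i}$, and all distinct sets $I,J$ not containing $i$.

To see this, fix $i$, $I$, $J$ and the index of the mark. Take $l$ in the symmetric difference of $I$ and $J$, and condition on all choices except $s_l$. Then $y$ is determined, and $g_I^{-1}g_J$ is an injective function of $s_l$. So it lies in $A_y(12r)$ with probability at most $M^{-5}$. The number of conditions is at most $mM4^m$, and $m4^mM^{-4}=3k/4^k<1$. Fix a choice satisfying \eqref{eq:generic}.

Let $Q$ be the hypercube on the subsets of $\{1,\dots,m\}$. Represent its edge from $I$ to $I\cup\{i\}$, where $i\notin I$, by the path $g_I\gamma_{s_i}$. Since $A$ is abelian, this path joins $g_Ix$ to $g_{I\cup\{i\}}x$. If it meets $B(z,3r)$, then $\dist(z,g_Iy)\le6r$ for some marked vertex $y$ of $\gamma_{s_i}$. By \eqref{eq:generic}, each pair $(i,y)$ accounts for at most one set $I$. So $n$ balls of radius $3r$ meet the paths of at most
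\[ 3Mmn=9nk4^k<2^{m-1} \]
edges. Delete these edges from $Q$.

A set $U$ of at most $2^{m-1}$ vertices of $Q$ has at least $|U|$ boundary edges \cite{Harper}. If every remaining component had at most $2^{m-1}$ vertices, then at least $2^{m-1}$ edges would have been deleted. So some component contains more than half of the vertices of $Q$.

The paths representing the edges of this component form a connected subgraph of $\Gamma$. It misses the $n$ balls, and its diameter in its own path metric is at most $12M2^mr$. Any two subgraphs obtained in this way share a vertex $g_Ix$. They therefore form an $(n,r,12M2^m)$-bramble, and Lemma~\ref{lem:bramble} gives $\scop(G)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
Suppose first that $G$ contains $A=\langle a,b\rangle\cong\ZZ^2$. By Proposition~\ref{prop:cube}, we may assume that $\nu_A(t)\le Ct^5$ for $t\ge1$, where $C$ is a positive integer. Then a subset of $A$ of diameter at most $t$ in $\Gamma$ has at most $Ct^5$ elements.

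For a positive integer $t$, let $D$ be the square grid with $L=Ct^5+1$ vertices on each side, triangulated by diagonals. The map $(i,j)\mapsto a^ib^j$ is injective, and it is Lipschitz with a constant independent of $t$. Let $K$ and $O$ be the first and last columns. A path from $K$ to $O$ meets every column, and a set separating them meets every row. Both have at least $L$ vertices, and hence diameter more than $t$. So $(K,O)$ is a $t$-annulus in a complex with $O(t^{10})$ vertices. Theorem~\ref{thm:annuli} gives $\scop(G)=\infty$.

Now let $BS(p,q)=\langle a,t\rangle\le G$. If $|p|=|q|$, then $\langle a^p,t^2\rangle\cong\ZZ^2$ and we are done. Otherwise we may assume $|p|<|q|$. Write an integer $k$ as $qj+e$, with $|e|<|q|$ and $|qj|\le|k|$. Then
\[ a^k=t\,a^{pj}\,t^{-1}a^e,\qquad |pj|\le|p/q|\cdot|k| . \]
Iterating, $a^k$ has word length $O(\log(|k|+2))$. Thus $\nu_{\langle a\rangle}$ grows exponentially, and Proposition~\ref{prop:cube} applies.
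\end{proof}

\section{Graphs with linear divergence}

\begin{theorem}\label{thm:div}
If $\Gamma$ is unbounded and has linear divergence, then $\scop(\Gamma)=\infty$.
\end{theorem}

The proof adapts the use of safe points in the treatment of non-amenable graphs in \cite{LMR}.

\begin{proof}
Let $\lambda$ be an integer as in the definition of linear divergence. Fix $n$ and an integer $r\ge\lambda$, and put $U=3r(3\lambda)^n$. Choose vertices $p_0,\dots,p_{2n}$ along a geodesic, with consecutive ones at distance $7U$.

Given $n$ vertices, let $Z$ be the set they form and let $u=3r$. As long as two points of $Z$ are within $2\lambda u$ of each other, delete one of them and replace $u$ by $3\lambda u$. When this stops, $u\le U$ and the points of $Z$ are more than $2\lambda u$ apart. The balls $B(z,u)$ with $z\in Z$ cover the balls of radius $3r$ about the given vertices.

Let $x,y$ lie outside all the balls $B(z,3u)$, and take a geodesic between them. Whenever it meets some $B(z,3u)$, replace the segment between its first and last vertices in that ball by a path of length at most $\lambda u$ missing $B(z,u)$. The segment and its replacement both stay within $3u+\lambda u/2<\lambda u$ of $z$. So the replacements do not interfere with one another or enter the other balls. We obtain a path from $x$ to $y$ of length at most $\dist(x,y)+n\lambda U$ that misses every $B(z,u)$.

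Each ball $B(z,3u)$ contains at most one $p_i$. So at least $n+1$ of the $p_i$ lie outside all of these balls. Join one of them to the others by paths as above. The union is a connected subgraph at distance more than $3r$ from the given vertices, and its diameter in its own path metric is at most $2n(14+\lambda)U$. Any two such subgraphs share some $p_i$.

These subgraphs form an $(n,r,\Lambda)$-bramble with $\Lambda=6n(14+\lambda)(3\lambda)^n$, which does not depend on $r$. Lemma~\ref{lem:bramble} completes the proof.
\end{proof}

\end{document}
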